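# Compound Poisson approximation for locally dependent sums: a smoothness factor without an additional term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be locally dependent random variables with values in a countable abelian group. We bound the total variation distance between the law of their sum and the accompanying compound Poisson law by an absolute constant times the Stein–Chen error terms, each jump being weighted by the smoothness of the approximating law in its direction. The bound has no logarithm and no additional term, and it needs no condition on the compounding distribution. For a fixed aperiodic compounding distribution on $\mathbb Z$ it gives a factor of order $1/\lambda$. It also gives a multivariate Poisson bound without a logarithm. For $k$-dependent summands we keep the leading term of Boutsikas and Vaggelatou (2010), replace their additional term by one of second order in the smoothed error, and show that their factor is asymptotically exact. Success runs serve as an example.

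## 1. Introduction and overview

Let $W=X_1+\dots+X_n$, where each summand is seldom non-zero and depends on only a few of the others. Counts of runs, patterns, exceedances and failures have this form. Their natural approximation is a compound Poisson law $CP(\lambda,F)$, and the error is governed by the pairs of neighbouring non-zero summands. In the Poisson case the Stein–Chen method multiplies this error by a "magic factor" $1/\lambda$. The corresponding factor for a general $F$ has been much harder to obtain; see the surveys of Barbour and Chryssaphinou (2001) and Čekanavičius and Novak (2022).

The Stein factors of Barbour, Chen and Loh (1992) grow exponentially in $\lambda$ in general, and they carry a logarithm when $jF\{j\}$ is decreasing. Barbour and Xia (1999) reach the order $1/\lambda$ when $F$ is close to the point mass at $1$. Barbour and Utev (1999) treat aperiodic $F$ with an exponential moment, at the price of an added tail probability of $W$. Daly (2017) widens the range of Barbour and Xia for the Kolmogorov distance, again with a logarithm. Kerstan's method avoids such conditions but needs independence (Roos (2003, 2017)). Čekanavičius and Vellaisamy (2015) treat $k$-dependent sums that are close to Poisson.

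Multivariate Poisson approximation meets a similar obstacle. The bound of Barbour (1988) contains $\log\lambda$, and this logarithm cannot be removed from the Stein factor (Barbour (2005), Röllin (2007)). Roos (1999) removed it from the error bound for independent summands. For identically distributed vectors with nearest-neighbour dependence, Čekanavičius and Vellaisamy (2020) obtained bounds without it in the $\ell_\alpha$-norms, $\alpha\ge2$.

Our starting point is Theorem 11 of Boutsikas and Vaggelatou (2010), a paper we cite as BV. Let $f$ be the probability function of $CP(\lambda,F)$. For $k$-dependent $X_i\in\mathbb Z_+$ that are functions of an independent sequence, they prove
$$
d_{\rm TV}(\mathcal LW,f)\le C_n+\frac{\|\Delta^2f\|_1}{2(1-2(1-e^{-m}))}\sum_{i=1}^n\zeta_i ,\qquad m<\log2. \tag{1}
$$
Here $\zeta_i$ is a local Zolotarev distance and $m$ is a local sum of the probabilities $P(X_i\ne0)$; see Section 4. The term $C_n$ lacks the smoothness factor $\|\Delta^2f\|_1$, and it spoils the bound for large $\lambda$. In their Remark 2, on independent summands, BV suggest that the resulting restriction is superfluous. They also conjecture that their factor is optimal.

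We show that the additional term disappears once $\|\Delta^2f\|_1$ is replaced by its envelope
$$
S=\sup_{0<t\le1}t\,\|\Delta^2f_{CP(t\lambda,F)}\|_1 .
$$
If each integer-valued $X_i$ is independent of the family of summands outside a set $A_i\ni i$, then
$$
d_{\rm TV}(\mathcal LW,f)\le C\,S\,B,\qquad B=\sum_i\Big(\sum_{j\in A_i}E|X_i|\,E|X_j|+\sum_{j\in A_i\setminus i}E|X_iX_j|\Big), \tag{2}
$$
with an absolute constant $C$. For every fixed aperiodic $F$ one has $S=O(1/\lambda)$. With $\|\Delta^2f\|_1$ in place of $S$, inequality (2) is false even for independent summands. For $k$-dependent summands we also prove, without any restriction on $m$, that
$$
d_{\rm TV}(\mathcal LW,f)\le\tfrac12\|\Delta^2f\|_1\sum_i\zeta_i+C\,SB\,(SB+m). \tag{3}
$$

To prove (2), we thin the summands and replace the deleted ones by compound Poisson jumps. This is a form of Barbour's (1988) generator method, and by itself it loses a logarithm. The new step is to convolve the interpolation with a signed measure, depending on the summands, that cancels the singular term. Our absolute constants are large and we do not compute them, so the gain lies in the order of the bounds and in their range of validity.

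Section 2 contains the lemmas. Section 3 proves the general bound, examines its sharpness, and gives a version that needs no preliminary declumping. Section 4 proves (3) and a matching asymptotic formula. Section 5 applies the results to success runs.

## 2. Preliminary results

The letter $C$ denotes absolute constants, which may change from line to line. Let $\Gamma$ be a countable abelian group. Finite signed measures on $\Gamma$ form a commutative Banach algebra under convolution and the $\ell^1$-norm $\|\cdot\|$. All products and exponentials of measures are taken in this algebra, and $d_{\rm TV}(\mu,\mu')=\frac12\|\mu-\mu'\|$. We write $T_x$ for the point mass at $x$, $1=T_0$ and $D_x=T_x-1$. On $\mathbb Z$ we have $\Delta^2M=D_1^2M$.

### 2.1. Smoothness factors

Let $\nu=\lambda F$ be a finite measure on $\Gamma\setminus\{0\}$, and put
$$
\Lambda=\sum_x\nu(x)D_x,\qquad f_t=e^{t\Lambda}=CP(t\lambda,F),\qquad f=f_1 .
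$$
For a signed measure $M$ and $r=1,2$, define the seminorms
$$
|M|_r=\sup_{0<t\le1}t^{r/2}\|Mf_t\| .
$$
The *smoothness factor in direction $x$* is $s(x)=|D_x|_1$. On $\mathbb Z$ we have $S=|D_1^2|_2$.

**Lemma 1.**

(a) $|MM'|_r\le\|M\|\,|M'|_r$ *and* $|MM'|_2\le2|M|_1|M'|_1$.

(b) $s(0)=0$, $s(-x)=s(x)\le2$ *and* $s(x+y)\le s(x)+s(y)$. *Moreover,* $s(x)^2\le2/(e\nu(x))$.

(c) *If $\Gamma=\mathbb Z$, then* $S/2\le s(1)^2\le4S$.

*Proof.* Part (a) follows from submultiplicativity of the norm and $f_t=f_{t/2}f_{t/2}$.

For (b), use $D_{-x}=-T_{-x}D_x$ and $D_{x+y}=D_x+T_xD_y$. The measure $f_t$ is $e^{aD_x}$ times a probability measure, where $a=t\nu(x)$. By unimodality of the Poisson law,
$$
\|D_xf_t\|\le2\max_jPo(a)\{j\}\le2(2ea)^{-1/2}.
$$
The last inequality is Proposition A.2.7 of Barbour, Holst and Janson (1992).

The first inequality in (c) follows from (a). The second is a Landau–Kolmogorov inequality (compare Röllin and Ross (2015)). For an integer $h\ge1$ we have $D_h=hD_1+D_1^2M$ with $\|M\|=h(h-1)/2$. Thus $\|D_1f_t\|\le2/h+(h-1)a/2$, where now $a=\|D_1^2f_t\|$. The choice $h=\lceil2/\sqrt a\rceil$ gives $\|D_1f_t\|\le2\sqrt a$. ∎

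The next estimate uses the splitting device of Kerstan's method; see Roos (2003).

**Lemma 2.** *If $0<t\le1$ and $|M|_2,|M'|_2\le t/6$, then*
$$
\|e^Mf_t\|\le2,\qquad \|(e^M-e^{M'})f_{2t}\|\le2|M-M'|_2/t .
$$

*Proof.* Since $\|M^jf_t\|\le\|Mf_{t/j}\|^j\le(j/6)^j$ and $j^j/j!\le e^j$, we get $\|e^Mf_t\|\le\sum_{j\ge0}(e/6)^j<2$. The second bound follows from the first and the identity $e^M-e^{M'}=(M-M')\int_0^1e^{uM+(1-u)M'}du$. ∎

### 2.2. Correction and truncation techniques

Let $X_1,\dots,X_n$ be $\Gamma$-valued random variables. Unless otherwise stated, we take
$$
\nu(x)=\sum_iP(X_i=x),\qquad x\ne0. \tag{4}
$$
Put $\Lambda_i=ED_{X_i}$ and $\sigma_i=Es(X_i)$, so that $\Lambda=\sum_i\Lambda_i$ and $|\Lambda_i|_1\le\sigma_i$. In this subsection the index sets $A_i\ni i$ are *symmetric*: $j\in A_i$ if and only if $i\in A_j$.

For $\mathbf y\in\Gamma^n$ and an index set $J$, let $y(J)=\sum_{j\in J}y_j$ and $T_{\mathbf y}=T_{y_1+\dots+y_n}$. Let $\mathbf y\setminus J$ be the vector obtained by *deleting* the coordinates in $J$, that is, by setting them to zero. Define the *degree* of $i$ and the *total interaction* by
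$$
d_i(\mathbf y)=\sum_{j\in A_i}\sigma_j+\sum_{j\in A_i\setminus i}s(y_j),\qquad R(\mathbf y)=\sum_is(y_i)d_i(\mathbf y).
$$
Deletion increases neither of them. For $0\le t\le1/2$, put
$$
K_t(\mathbf y)=\sum_i\Big[\Lambda_i\big(1-T_{-y(A_i)}\big)+\frac{D_{y_i}}{1-t}\big(T_{-y(A_i)}-T_{-y_i}\big)\Big].
$$
This measure is chosen so that
$$
\Lambda-K_t(\mathbf y)-\sum_i\frac{D_{y_i}T_{-y_i}}{1-t}=\sum_i\Big(\Lambda_i-\frac{D_{y_i}}{1-t}\Big)T_{-y(A_i)}. \tag{5}
$$
The correcting measure $G_t$ and the corrected point mass $H_t$ are
$$
G_t(\mathbf y)=\big(1-200R(\mathbf y)\big)_+\exp\Big(-\int_0^tK_u(\mathbf y)\,du\Big),\qquad H_t(\mathbf y)=T_{\mathbf y}G_t(\mathbf y).
$$
Note that $G_t(\mathbf 0)=1$.

**Lemma 3.** *For $0<t\le1/2$ and all $\mathbf y$ and $J$,*
$$
\|G_t(\mathbf y)f_{t/4}\|\le2, \tag{6}
$$
$$
\|(G_t(\mathbf y)-G_t(\mathbf y\setminus J))f_{t/2}\|\le C\sum_{j\in J}s(y_j)d_j(\mathbf y), \tag{7}
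$$
$$
\|(H_t(\mathbf y)-H_t(\mathbf y\setminus J))f_{t/2}\|\le C\sum_{j\in J}s(y_j)\big(d_j(\mathbf y)+t^{-1/2}\big). \tag{8}
$$

*Proof.* Deleting one coordinate $j$ has two effects on $K_t$. For each $i\in A_j$, it changes $T_{-y(A_i)}$ by a translate of $D_{y_j}$. It also annihilates the second summand with $i=j$, which is a translate of $(1-t)^{-1}D_{y_j}D_{-y(A_j\setminus j)}$. By Lemma 1,
$$
|K_t(\mathbf y)-K_t(\mathbf y\setminus j)|_2\le2s(y_j)\sum_{i\in A_j}\sigma_i+8s(y_j)\sum_{i\in A_j\setminus j}s(y_i)\le8s(y_j)d_j(\mathbf y).
$$
Also $0\le R(\mathbf y)-R(\mathbf y\setminus j)\le2s(y_j)d_j(\mathbf y)$.

Put $\mathbf y'=\mathbf y\setminus J$, $\beta=\sum_{j\in J}s(y_j)d_j(\mathbf y)$ and $M(\mathbf y)=-\int_0^tK_u(\mathbf y)du$. Deleting coordinates one at a time gives
$$
|M(\mathbf y)-M(\mathbf y')|_2\le8t\beta,\qquad |M(\mathbf y)|_2\le8tR(\mathbf y),\qquad0\le R(\mathbf y)-R(\mathbf y')\le2\beta .
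$$
If $R(\mathbf y)<1/200$, then $|M(\mathbf y)|_2\le t/24$, so Lemma 2 applies with $t/4$ in place of $t$. This proves (6).

With $\phi=(1-200R)_+$, write
$$
G_t(\mathbf y)-G_t(\mathbf y')=\phi(\mathbf y)\big(e^{M(\mathbf y)}-e^{M(\mathbf y')}\big)+\big(\phi(\mathbf y)-\phi(\mathbf y')\big)e^{M(\mathbf y')}.
$$
The first term vanishes unless $R(\mathbf y')\le R(\mathbf y)<1/200$. The second vanishes unless $R(\mathbf y')<1/200$. After multiplication by $f_{t/2}$, Lemma 2 bounds their norms by $64\beta$ and $800\beta$, which proves (7).

Finally, (8) follows from (6), (7) and $\|(T_{\mathbf y}-T_{\mathbf y'})f_{t/4}\|\le2t^{-1/2}\sum_{j\in J}s(y_j)$. ∎

We also need a cutoff that is insensitive to coordinates of large degree. Set
$$
Q(\mathbf y)=\min_J\Big\{\sum_{j\in J}s(y_j)+R(\mathbf y\setminus J)\Big\},\qquad\psi(\mathbf y)=(1-Q(\mathbf y))_+ .
$$
Thus $Q$ is the usual Lipschitz regularization of $R$ by infimal convolution. Lipschitz extensions and randomized degree thresholds are used for a related purpose in graph privacy by Kasiviswanathan et al. (2013).

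**Lemma 4.**

(a) $0\le1-\psi(\mathbf y)\le R(\mathbf y)$.

(b) $|\psi(\mathbf y)-\psi(\mathbf y\setminus A_i)|\le2d_i(\mathbf y)$.

(c) *If $\psi(\mathbf y)>0$, then* $\sum_{j:\,d_j(\mathbf y)>2}s(y_j)\le1$.

*Proof.* For (a), take $J=\emptyset$.

For (b), it is clear that $Q(\mathbf y\setminus A_i)\le Q(\mathbf y)$. Let $J$ be optimal for $\mathbf y\setminus A_i$, and use $J\cup(A_i\setminus i)$ for $\mathbf y$. All neighbours of $i$ are then deleted, so
$$
Q(\mathbf y)\le Q(\mathbf y\setminus A_i)+\sum_{j\in A_i\setminus i}s(y_j)+s(y_i)\sum_{j\in A_i}\sigma_j\le Q(\mathbf y\setminus A_i)+2d_i(\mathbf y).
$$

For (c), let $J$ be optimal for $\mathbf y$. Then $\sum_{j\in J}s(y_j)<1$, so $d_j(\mathbf y)>2$ implies $d_j(\mathbf y\setminus J)>1$. The sum in (c) is therefore at most $\sum_{j\in J}s(y_j)+R(\mathbf y\setminus J)<1$. ∎

## 3. Compound Poisson approximation for sums of locally dependent random variables

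Given arbitrary index sets $A_i\ni i$, let $\mathcal F_i=\sigma(X_j:j\notin A_i)$ and define
$$
\varepsilon=\sum_i\Big(\sum_{j\in A_i}Es(X_i)\,Es(X_j)+\sum_{j\in A_i\setminus i}E[s(X_i)s(X_j)]\Big),
$$
$$
\varepsilon'=\sum_i\sum_xs(x)\,E\big|P(X_i=x\mid\mathcal F_i)-P(X_i=x)\big| .
$$
These are weighted forms of the quantities $b_1+b_2$ and $b_3$ of Arratia, Goldstein and Gordon (1989). We call the summands *locally dependent* if each $X_i$ is independent of $\mathcal F_i$. In that case $\varepsilon'=0$.

**Theorem 5.** *For any random variables $X_1,\dots,X_n$ in a countable abelian group and any sets $A_i\ni i$,*
$$
d_{\rm TV}(\mathcal LW,f)\le C(\varepsilon+\varepsilon'),
$$
*where $f$ is the compound Poisson law given by (4) and $C$ is an absolute constant.*

*Proof.* Replacing $A_i$ by $A_i\cup\{j:i\in A_j\}$ at most doubles $\varepsilon$ and, by Jensen's inequality, does not increase $\varepsilon'$. We may therefore assume that the sets are symmetric.

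Write $\mathbf X=(X_1,\dots,X_n)$, $s_i=s(X_i)$, $d_i=d_i(\mathbf X)$, $R=R(\mathbf X)$ and $a_i=s_i+\sigma_i$. Then
$$
ER=\varepsilon,\qquad E\sum_ia_id_i\le3\varepsilon,\qquad\sum_{i\in A_j}a_i=d_j+s_j\le d_j+2. \tag{9}
$$
Let $U_1,\dots,U_n$ be uniform on $(0,1)$ and let $V$ be uniform on $(2,3)$, all independent of each other and of $\mathbf X$. For $0<t<1$, put
$$
\kappa_i=\Lambda_i-\frac{\mathbf 1\{U_i>t\}}{1-t}D_{X_i}.
$$
Suppose that $M_i$ is a random measure with $\|M_i\|\le2$ that depends only on $(X_j)_{j\notin A_i}$, $(U_j)_{j\ne i}$ and $V$. Given these variables, both $\kappa_i$ and $\Lambda_i-D_{X_i}$ have conditional mean $\sum_x\big(P(X_i=x)-P(X_i=x\mid\mathcal F_i)\big)D_x$. Hence
$$
\sum_i\|E[\kappa_iM_i]f_{t/2}\|=\sum_i\|E[(\Lambda_i-D_{X_i})M_i]f_{t/2}\|\le3t^{-1/2}\varepsilon'. \tag{10}
$$

*Step 1: plain thinning.* Let $\boldsymbol\xi_t$ have coordinates $X_i\mathbf 1\{U_i>t\}$, and let
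$$
g(t)=E[T_{\boldsymbol\xi_t}]f_t=E\prod_i\big(1+(1-t)D_{X_i}\big)\,f_t .
$$
Then $g(0)=\mathcal LW$ and $g(1)=f$. Differentiation gives
$$
\begin{aligned}
g'(t)={}&\sum_iE\big[\Lambda_i(T_{\boldsymbol\xi_t}-T_{\boldsymbol\xi_t\setminus A_i})-D_{X_i}(T_{\boldsymbol\xi_t\setminus i}-T_{\boldsymbol\xi_t\setminus A_i})\big]f_t\\
&+\sum_iE\big[(\Lambda_i-D_{X_i})T_{\boldsymbol\xi_t\setminus A_i}\big]f_t .
\end{aligned} \tag{11}
$$
By Lemma 1 and (10), $\|g'(t)\|\le2\varepsilon/t+3\varepsilon'/\sqrt t$. Therefore
$$
\|g(1/2)-f\|\le C(\varepsilon+\varepsilon'). \tag{12}
$$
The term $1/t$ is not integrable at zero, so on $[0,1/2]$ we use a different path.

*Step 2: the corrected path.* For $\mathbf x\in\Gamma^n$, let $\boldsymbol\eta_t(\mathbf x)$ have coordinates
$$
x_i\,\mathbf 1\{U_i>t,\ \sqrt t\,d_i(\mathbf x)<V\}.
$$
Thus coordinates of large degree are deleted early. Write $\boldsymbol\eta=\boldsymbol\eta_t(\mathbf X)$, let $E_U$ denote expectation over the $U_i$ only, and put
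$$
h(t)=E_U[H_t(\boldsymbol\eta)]f_t,\qquad\Phi(t)=E[\psi(\mathbf X)h(t)],\qquad0\le t\le1/2 .
$$
Since $h(0)=(1-200R)_+T_{\mathbf X}$, Lemma 4(a) gives $\|\Phi(0)-\mathcal LW\|\le201\varepsilon$.

At $t=1/2$, inequality (7) with all coordinates deleted gives $\|(G_t(\boldsymbol\eta)-1)f_t\|\le CR$. At the same time point,
$$
\|(T_{\boldsymbol\eta}-T_{\boldsymbol\xi_t})f_t\|\le\sqrt2\sum_{i:\,d_i>2}s_i\le R .
$$
Together with Lemma 4(a), these bounds give $\|\Phi(1/2)-g(1/2)\|\le C\varepsilon$. In view of (12), it remains to prove
$$
\|\Phi(1/2)-\Phi(0)\|\le C(\varepsilon+\varepsilon'). \tag{13}
$$

*Step 3: jumps and derivative.* Fix $\mathbf X$ and $V$. The function $h$ is continuously differentiable except for possible jumps at the times $t_i=V^2/d_i^2$. By (8), the norms of the jumps add up to at most $C\sum_is_i(d_i+t_i^{-1/2})\le CR$.

Between jumps, each coordinate that passes the degree test is retained independently with probability $1-t$. Also $\partial_tH_t=-K_tH_t$. Hence
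$$
h'(t)=E_U\Big[(\Lambda-K_t(\boldsymbol\eta))H_t(\boldsymbol\eta)+\frac1{1-t}\sum_i\big(H_t(\boldsymbol\eta\setminus i)-H_t(\boldsymbol\eta)\big)\Big]f_t .
$$
We have
$$
H_t(\boldsymbol\eta\setminus i)-H_t(\boldsymbol\eta)=-D_{\eta_i}T_{-\eta_i}H_t(\boldsymbol\eta)+T_{\boldsymbol\eta\setminus i}\big(G_t(\boldsymbol\eta\setminus i)-G_t(\boldsymbol\eta)\big).
$$
Apply (5) to the first term and (7) to the second. Up to an error of norm at most $CR$, we find that $h'(t)$ equals
$$
E_U\sum_i\Big(\Lambda_i-\frac{D_{\eta_i}}{1-t}\Big)T_{\boldsymbol\eta\setminus A_i}\,G_t(\boldsymbol\eta)\,f_t . \tag{14}
$$
The jumps and this error contribute at most $C\varepsilon$ to (13).

*Step 4: reduction to (10).* Multiply (14) by $\psi(\mathbf X)$, take expectations, and integrate over $(0,1/2)$. We make four successive replacements in the $i$th summand, and show that each changes the result by at most $C\varepsilon$ in norm. We use $\|\kappa_if_{t/2}\|\le Ca_it^{-1/2}$ throughout.

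(i) *Replace $\Lambda_i-D_{\eta_i}/(1-t)$ by $\kappa_i$.* The two differ only if $\sqrt t\,d_i\ge V$, and then $t^{-1/2}\le d_i/2$. By (6), the change at time $t$ is at most $C\sum_is_id_i=CR$.

(ii) *Replace $G_t(\boldsymbol\eta)$ by $G_t(\boldsymbol\eta\setminus A_i)$.* By (7) and (9), the change at time $t$ is at most
$$
Ct^{-1/2}\sum_ia_i\sum_{j\in A_i}s(\eta_j)d_j\le Ct^{-1/2}\sum_js_jd_j(d_j+2)\,\mathbf 1\{\sqrt t\,d_j<3\}.
$$
For every $d\ge0$,
$$
(d+2)\int_0^1t^{-1/2}\mathbf 1\{\sqrt t\,d<3\}\,dt=(d+2)\min(2,6/d)\le10 .
$$
The integrated change is therefore at most $CR$. The $i$th summand is now $\psi(\mathbf X)\kappa_iH_t(\boldsymbol\eta\setminus A_i)f_t$.

(iii) *Replace $\boldsymbol\eta\setminus A_i$ by $\boldsymbol\eta^i=\boldsymbol\eta_t(\mathbf X\setminus A_i)$.* We have $\boldsymbol\eta\setminus A_i=\boldsymbol\eta^i\setminus L_i$, where
$$
L_i=\{j\notin A_i:\ \sqrt t\,d_j(\mathbf X\setminus A_i)<V\le\sqrt t\,d_j\}.
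$$
For $j\in L_i$ we have $d_j(\boldsymbol\eta^i)\le d_j(\mathbf X\setminus A_i)<3t^{-1/2}$. By (8), the change at time $t$ is at most
$$
Ct^{-1}\psi(\mathbf X)\sum_ia_i\sum_{j\in L_i}s_j . \tag{15}
$$
If $j\notin A_i$, then $i\notin A_j$, and so $d_j-d_j(\mathbf X\setminus A_i)\le\sum_{l\in A_i\setminus i}s_l\le d_i$. Since $V$ is uniform on $(2,3)$,
$$
P(j\in L_i\mid\mathbf X)\le\sqrt t\,d_i\,\mathbf 1\{d_j>2\}.
$$
By Lemma 4(c) and (9), the expectation of (15) is at most $Ct^{-1/2}E\sum_ia_id_i\le Ct^{-1/2}\varepsilon$. This is integrable in $t$.

(iv) *Replace $\psi(\mathbf X)$ by $\psi(\mathbf X\setminus A_i)$.* By Lemma 4(b) and (6), the change at time $t$ is at most $Ct^{-1/2}\sum_ia_id_i$, and (9) applies again.

What remains is
$$
\int_0^{1/2}\sum_iE[\kappa_iM_i]f_{t/2}\,dt,\qquad M_i=\psi(\mathbf X\setminus A_i)H_t(\boldsymbol\eta^i)f_{t/2}.
$$
The measure $M_i$ depends only on the variables allowed in (10), and $\|M_i\|\le2$ by (6). The integral therefore has norm at most $C\varepsilon'$. This proves (13). ∎

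**Corollary 6.** *Let $X_1,\dots,X_n$ be locally dependent.*

(a) *If they are integer-valued, then $\varepsilon\le4SB$ and (2) holds. If $1=\sum_jn_jx_j$ for finitely many integers $n_j$ and points $x_j$ in the support of $F$, then*
$$
S\le\frac4{e\lambda}\Big(\sum_j\frac{|n_j|}{\sqrt{F\{x_j\}}}\Big)^2 .
$$

(b) *Suppose that they take values in $\{0,\mathbf e_1,\dots,\mathbf e_d\}\subset\mathbb Z^d$, where the $\mathbf e_r$ are the unit vectors. Put $p_{ir}=P(X_i=\mathbf e_r)$, $\lambda_r=\sum_ip_{ir}$ and*
$$
b_{rr'}=\sum_i\Big(\sum_{j\in A_i}p_{ir}p_{jr'}+\sum_{j\in A_i\setminus i}P(X_i=\mathbf e_r,X_j=\mathbf e_{r'})\Big).
$$
*Then, with $C$ independent of $d$,*
$$
d_{\rm TV}\Big(\mathcal LW,\bigotimes_{r=1}^dPo(\lambda_r)\Big)\le C\sum_{r,r'}\frac{b_{rr'}}{\sqrt{(1\vee\lambda_r)(1\vee\lambda_{r'})}} .
$$

*Proof.* By Lemma 1, $s(x)\le2|x|\sqrt S$ and $S\le2s(1)^2\le2\big(\sum_j|n_j|s(x_j)\big)^2$. The same lemma gives $s(x_j)^2\le2/(e\lambda F\{x_j\})$ and $s(\mathbf e_r)\le2(1\vee\lambda_r)^{-1/2}$. Now apply Theorem 5. ∎

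*Remark 1.* The sum in (b) is essentially the quantity that Čekanavičius and Vellaisamy (2020) use for $\ell_\alpha$-norms with $\alpha\ge2$, under smallness conditions and with a constant depending on $d$. For independent vectors, the bounds of Roos (1999, 2017) have explicit constants and a better dependence on the dimension.

*Remark 2.* In case (a), integrating (11) over $(0,1)$ gives the explicit bound
$$
d_{\rm TV}(\mathcal LW,f)\le\frac B2\int_0^1(1-t)\|\Delta^2f_t\|\,dt .
$$
It may exceed the order of (2) by a factor $\log\lambda$, but it is better suited to numerical work.

The next result shows that the envelope $S$ is needed in (2), and that the order of (2) is attained.

**Proposition 7.**

(a) *For every $p\in(0,1)$ and $L>0$, there are independent $X_i\in\{0,1,4\}$ with $P(X_i\ne0)\le p$ such that*
$$
d_{\rm TV}(\mathcal LW,f)>L\,\|\Delta^2f\|\sum_i(EX_i)^2 .
$$

(b) *For every $\lambda\ge1$ and $\theta\in(0,1]$, there is a sequence of locally dependent Bernoulli families with $f=Po(\lambda)$ along which*
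$$
\limsup SB\le4\theta/e,\qquad\liminf d_{\rm TV}(\mathcal LW,f)\ge\theta(1-e^{-2\lambda})/2 .
$$

*Proof.* (a) Take $n$ Bernoulli$(p)$ variables, and $N$ variables that equal $4$ with probability $a/N$ and $0$ otherwise. Then $\Delta^2f=Me^{aD_4}$ with $M=D_1^2e^{npD_1}$.

As $a\to\infty$, $\|D_4e^{aD_4}\|\to0$. Hence $\limsup_{a\to\infty}\|\Delta^2f\|$ is at most the norm of the image of $M$ in $\mathbb Z/4\mathbb Z$. By Fourier inversion, that norm is at most
$$
\sum_{\omega^4=1}|\omega-1|^2\,|e^{np(\omega-1)}|\le8e^{-np}.
$$
Choose $a$ so that $\|\Delta^2f\|\le9e^{-np}$. Then choose $N$ so that $a/N\le p$ and $\sum_i(EX_i)^2\le np^2+1$. Comparing the generating functions at $\omega=\sqrt{-1}$ gives
$$
2d_{\rm TV}(\mathcal LW,f)\ge(1-2p+2p^2)^{n/2}-e^{-np}.
$$
Since $1-2p+2p^2>e^{-2p}$, the claim holds for large $n$.

(b) Take $2n$ Bernoulli$(\lambda/(2n))$ variables with $A_{2j-1}=A_{2j}=\{2j-1,2j\}$. With probability $1-\theta$, let them all be independent. With probability $\theta$, let the pairs be independent and let $X_{2j}=X_{2j-1}$ for all $j$.

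In both cases $X_i$ is independent of $\mathcal F_i$ and has the same law, so the mixture is locally dependent. As $n\to\infty$, we have $B\to\theta\lambda$ and $E(-1)^W\to\theta+(1-\theta)e^{-2\lambda}$. The corresponding Poisson expectation is $e^{-2\lambda}$, and $S\le4/(e\lambda)$. ∎

Like (1), Theorem 5 is useful when neighbouring summands are seldom non-zero together. If they form clumps, the sum must first be rewritten in terms of the clumps. Barbour, Chen and Loh (1992) avoid this step by a different choice of $\nu$. We now obtain the factor $S$ for their choice.

A *dependency graph* is a graph on the indices such that any two disjoint sets with no edge between them index independent families. Let $\rho$ be the graph distance and let $A_i=\{j:\rho(i,j)\le1\}$.

**Theorem 8.** *Let $X_1,\dots,X_n\in\mathbb Z_+$ have finite means and a dependency graph. Put $Y_i=\sum_{j\in A_i}X_j$, and define $f$ and $S$ from*
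$$
\nu(l)=\frac1l\sum_iE[X_i\mathbf 1\{Y_i=l\}],\qquad l\ge1, \tag{16}
$$
*in place of (4). Then*
$$
d_{\rm TV}(\mathcal LW,f)\le C\,S\,b,\qquad b=\sum_{(i,j):\,\rho(i,j)\le7}EX_i\,EX_j .
$$

*Proof.* We form clumps at random by the min-wise sampling rule of Broder (1997). Let $\tau_1,\dots,\tau_n$ be independent standard exponential variables, independent of the summands. If $X_i>0$, let $\pi(i)$ be the index $j\in A_i$ that minimizes $\tau_j/X_j$. Put $\tilde X_j=\sum_{i:\pi(i)=j}X_i$, so that $W=\sum_j\tilde X_j$.

The variable $\tilde X_j$ depends only on the pairs $(X_l,\tau_l)$ with $\rho(j,l)\le2$. Hence the $\tilde X_j$ are locally dependent, with neighbourhoods $\{l:\rho(j,l)\le5\}$. Let $\tilde\Lambda,\tilde f_t,\tilde S,\tilde B$ be the quantities attached to them through (4) and (2).

Let $Z_i=\sum_{l:\rho(i,l)=2}X_l$, which is independent of $X_i$. Suppose that $j\in A_i$ and $X_iX_j>0$. Then $\pi(i)=\pi(j)$ whenever the minimizer over $A_i\cup A_j$ lies in $A_i\cap A_j$. Given $\mathbf X$, this minimizer equals $l$ with probability proportional to $X_l$. Therefore
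$$
P(\pi(i)\ne\pi(j)\mid\mathbf X)\le Z_i/Y_i+Z_j/Y_j .
$$
By symmetry in $i$ and $j$,
$$
E\sum_i\sum_{j\in A_i}X_iX_j\mathbf 1\{\pi(i)\ne\pi(j)\}\le2\sum_iE[X_iZ_i]\le2b. \tag{17}
$$

The map $\pi$ moves each index by at most one step. The terms $E\tilde X_j\,E\tilde X_l$ of $\tilde B$ therefore add up to at most $b$. The terms $E[\tilde X_j\tilde X_l]$ add up to at most
$$
E\sum_{\rho(i,j)\le7}X_iX_j\mathbf 1\{\pi(i)\ne\pi(j)\}\le3b,
$$
by (17) and the independence of non-adjacent summands. Thus $\tilde B\le4b$.

We next compare the two compound Poisson laws. Put $\tilde Y_i=\tilde X_{\pi(i)}$. Omitting terms with $X_i=0$, we have
$$
\tilde\Lambda-\Lambda=\sum_iE\big[X_i\big(D_{\tilde Y_i}/\tilde Y_i-D_{Y_i}/Y_i\big)\big].
$$
The measure $D_l/l$ is $D_1$ times the uniform law on $\{0,\dots,l-1\}$, and these uniform laws are stochastically ordered. Hence $D_l/l-D_{l'}/l'=D_1^2M$ with $\|M\|=|l-l'|/2$. Moreover,
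$$
|\tilde Y_i-Y_i|\le Z_i+\sum_{j\in A_i}X_j\mathbf 1\{\pi(j)\ne\pi(i)\}.
$$
By (17), $|\tilde\Lambda-\Lambda|_2\le\frac32Sb$, where the seminorm refers to $f_t$.

We may assume that $Sb\le1/18$, since otherwise the theorem is trivial. We have $\tilde f_t=e^{t(\tilde\Lambda-\Lambda)}f_{t/2}f_{t/2}$, so Lemma 2 gives $\tilde S\le4S$ and $\|\tilde f_1-f\|\le6Sb$. Corollary 6(a), applied to the $\tilde X_j$, completes the proof. ∎

*Remark 3.* The error sum of Barbour, Chen and Loh (1992) extends only over $\rho(i,j)\le2$, and for general graphs we have not reduced the radius from $7$ to $2$. For sequences and lattice fields the radius affects only the constant. Indeed, let the indices lie in $\mathbb Z^d$ and be adjacent when $\|i-j\|_\infty<k$. Partitioning $\mathbb Z^d$ into cubes of side $k$ and applying the Cauchy–Schwarz inequality gives $b\le15^d\sum_{\rho(i,j)\le1}EX_i\,EX_j$.

## 4. Compound Poisson approximation for sums of $k$-dependent random variables

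We return to the choice (4). Let $X_1,\dots,X_n\in\mathbb Z_+$ be *$k$-dependent*, meaning that $(X_j)_{j\le i}$ and $(X_j)_{j\ge i+k}$ are independent for every $i$. No representation through an independent sequence is assumed. The summands are locally dependent with $A_i=\{j:|i-j|<k\}$, and $\varepsilon$ refers to these sets.

Put $X_j=0$ for $j\le0$, $p_j=P(X_j\ne0)$ and, as in BV, $m=\max_i\sum_{j=i-3k+3}^ip_j$. Divide the indices preceding $i$ into blocks of length $k-1$, with sums
$$
W_{il}=\sum_{j=i-l(k-1)}^{i-1-(l-1)(k-1)}X_j,\qquad l\ge1 .
$$
Let $N_i$ have law $e^{\Lambda_i}$ and be independent of the summands. Define
$$
\delta_i=\mathcal L(W_{i2}+W_{i1}+X_i)-\mathcal L(W_{i2}+W_{i1}+N_i).
$$
The number $\zeta_i$ in (1) is the distance between these two laws in the metric $\zeta_2(\mathcal LX,\mathcal LY)=\sum_{x\in\mathbb Z}|E(X-x)_+-E(Y-x)_+|$. When second moments are finite, Lemma 1 of BV states that $\|\delta_if\|\le\|\Delta^2f\|\,\zeta_i$.

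**Theorem 9.** *For $k$-dependent $X_1,\dots,X_n\in\mathbb Z_+$,*
$$
\Big\|\mathcal LW-f-\sum_i\delta_if\Big\|\le C\varepsilon(\varepsilon+m). \tag{18}
$$
*In particular, if the second moments are finite,*
$$
d_{\rm TV}(\mathcal LW,f)\le\tfrac12\|\Delta^2f\|\sum_i\zeta_i+C\varepsilon(\varepsilon+m).
$$

*Proof.* We use a factorization in the manner of Heinrich (1982), applied to measures instead of characteristic functions. Put
$$
c_{il}=E\big[(D_{X_i}-\Lambda_i)D_{W_{i1}}\cdots D_{W_{il}}\big],\qquad
\varepsilon_i=\sigma_i^2+\sum_{j=i-k+1}^{i-1}E\big[(s(X_i)+\sigma_i)s(X_j)\big].
$$
Then $\sum_i\varepsilon_i\le\varepsilon$. The variables $(X_i,W_{i1}),W_{i3},W_{i5},\dots$ are independent, and $P(W_{il}\ne0)\le m$. Hence
$$
\|c_{il}\|\le4p_i\,2^lm^{\lfloor(l-1)/2\rfloor},\qquad|c_{il}|_2\le\varepsilon_i\,2^lm^{\lfloor(l-1)/2\rfloor}. \tag{19}
$$
Since $X_i$ is independent of $W_{i2}$,
$$
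\delta_i=c_{i1}+c_{i2}-(e^{\Lambda_i}-1-\Lambda_i)\,ET_{W_{i1}+W_{i2}}. \tag{20}
$$
Furthermore,
$$
e^{\Lambda_i}-1-\Lambda_i=\Lambda_i^2\int_0^1(1-u)e^{u\Lambda_i}du,\qquad\text{so that}\qquad|e^{\Lambda_i}-1-\Lambda_i|_2\le\sigma_i^2. \tag{21}
$$
Thus $|\delta_i|_2\le C\varepsilon_i$. By Theorem 5, the left side of (18) is always at most $C\varepsilon$. We may therefore assume that $m$ and $\varepsilon$ are smaller than any prescribed absolute constant.

Let $\mu_i=\mathcal L(X_1+\dots+X_i)$, with $\mu_i=1$ for $i\le0$. Repeated use of $T_x=1+D_x$ gives the finite expansion
$$
\prod_{h\ge1}T_{W_{ih}}=\sum_{l\ge0}D_{W_{i1}}\cdots D_{W_{il}}\prod_{h\ge l+2}T_{W_{ih}} .
$$
Multiply by $D_{X_i}-\Lambda_i$ and take expectations. Block $l+1$ is absent from the $l$th term, so the expectation of that term factorizes. The term $l=0$ has mean zero. We obtain
$$
\mu_i=(1+\Lambda_i)\mu_{i-1}+\sum_{l\ge1}c_{il}\,\mu_{i-1-(l+1)(k-1)}. \tag{22}
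$$

We claim that $\mu_j=(1+u_j)\mu_{j-1}$ with $\|u_j\|\le40p_j$. For $j\le0$, take $u_j=0$. Suppose that the claim holds for $j<i$, and that $m\le1/80$. Let $w_{il}$ be the product of $(1+u_j)^{-1}$ over the first $l+1$ blocks preceding $i$. Then
$$
\mu_{i-1-(l+1)(k-1)}=w_{il}\,\mu_{i-1},\qquad\|w_{il}-1\|\le e^{80m(l+1)}-1 .
$$
By (22), we may take $u_i=\Lambda_i+\sum_{l\ge1}c_{il}w_{il}$. By (19),
$$
\|u_i\|\le p_i\Big(2+4\sum_{l\ge1}2^lm^{\lfloor(l-1)/2\rfloor}e^{80m(l+1)}\Big).
$$
The bracket tends to $26$ as $m\to0$, so the claim follows for small $m$.

The same formula for $u_i$ and the second bound in (19) give $|u_i-\Lambda_i-c_{i1}-c_{i2}|_2\le Cm\varepsilon_i$. Define
$$
r_i=(1+u_i)e^{-\Lambda_i}-1=e^{-\Lambda_i}\big[(u_i-\Lambda_i)-(e^{\Lambda_i}-1-\Lambda_i)\big].
$$
Both $e^{-\Lambda_i}$ and $ET_{W_{i1}+W_{i2}}$ are within $Cm$ of $1$ in norm. By (20) and (21), $|r_i-\delta_i|_2\le Cm\varepsilon_i$. In particular, $r:=\sum_i|r_i|_2\le C\varepsilon$.

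Finally, $\mu_n=f\prod_i(1+r_i)$. Expand the product, and write $f=(f_{1/j})^j$ in the terms of degree $j$. For small $\varepsilon$ this gives
$$
\Big\|\mu_n-f-\sum_ir_if\Big\|\le\sum_{j\ge2}\frac{(jr)^j}{j!}\le\sum_{j\ge2}(er)^j\le C\varepsilon^2 .
$$
Replacing each $r_i$ by $\delta_i$ costs at most $Cm\varepsilon$, and (18) follows. ∎

*Remark 4.* Since $\varepsilon\le4SB$, Theorem 9 implies (3). To compare it with (1), let $b_0$ be the value of $B$ for the indicators $\mathbf 1\{X_i\ne0\}$. For long stationary sequences with $k\ge2$, the computable form of $C_n$ in Corollary 12(a) of BV has order $b_0(b_0+m)$. We always have $\varepsilon\le4b_0$. For bounded summands and a fixed aperiodic $F$, we have $\varepsilon=O(b_0/\lambda)$.

Since (18) is an expansion, it also yields a lower bound. Let $X_i',X_i''$ be copies of $X_i$, independent of each other and of all other variables. Put
$$
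v=\operatorname{Var}W-\sum_iEX_i^2,
$$
$$
\gamma=\sum_iE\big[(X_iW_{i1}+X_i'W_{i1}+X_i'X_i'')(X_i+X_i'+X_i''+W_{i1}+W_{i2})\big].
$$
Thus $v$ is the difference between the variances of $W$ and of $f$.

**Corollary 10.** *For $k$-dependent $X_1,\dots,X_n\in\mathbb Z_+$ with finite second moments,*
$$
\Big|d_{\rm TV}(\mathcal LW,f)-\tfrac14|v|\,\|\Delta^2f\|\Big|\le C\big(S^{3/2}\gamma+\varepsilon(\varepsilon+m)\big).
$$

*Proof.* For $x,y,w\in\mathbb Z_+$ we have $D_xD_yT_w=D_1^2\sum_{a=0}^{x-1}\sum_{a'=0}^{y-1}T_{a+a'+w}$. Hence
$$
D_xD_yT_w=xy\,D_1^2+D_1^3M,\qquad\|M\|\le xy(x+y+w).
$$
By (20) and (21),
$$
\delta_i=E\big[(D_{X_i}-D_{X_i'})D_{W_{i1}}T_{W_{i2}}\big]-\int_0^1(1-u)\,E\big[D_{X_i'}D_{X_i''}T_{W_{i1}+W_{i2}}\big]e^{u\Lambda_i}\,du .
$$
Here $e^{u\Lambda_i}$ is a law on $\mathbb Z_+$ with mean at most $EX_i$. The coefficient of $D_1^2$ in $\delta_i$ is $\operatorname{Cov}(X_i,W_{i1})-\frac12(EX_i)^2$, and these coefficients add up to $v/2$. Therefore $\sum_i\delta_i=\frac v2D_1^2+D_1^3M$ with $\|M\|\le\gamma$. By Lemma 1(c), $\|D_1^3f\|\le\|D_1f_{1/3}\|^3\le CS^{3/2}$. The result now follows from (18). ∎

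Whenever the right side is $o(|v|\,\|\Delta^2f\|)$, the distance is asymptotic to $\frac14|v|\,\|\Delta^2f\|$. In this sense the factor $\|\Delta^2f\|/4$ is optimal, as BV conjectured. The next section gives an example.

*Remark 5.* Unlike Theorem 5, Corollary 10 does not extend to all locally dependent families. In the example of Proposition 7(b), with $k=2$ and $n\to\infty$, we have $v\to\theta\lambda$, $\gamma=O(\theta\lambda)$, $\varepsilon=O(\theta)$ and $m\to0$. By Lemma 3 of BV, $\frac14\theta\lambda\|\Delta^2f\|\to\theta/\sqrt{2\pi e}<\theta/4$ as $\lambda\to\infty$. The distance, however, is asymptotically at least $\theta/2$. The conclusion therefore fails for small $\theta$.

## 5. An illustrating application: overlapping success runs

Let $(Z_i)_{i\in\mathbb Z}$ be independent Bernoulli$(p)$ trials with $0<p<1$, and let $X_i=Z_iZ_{i+1}\cdots Z_{i+k-1}$ for $1\le i\le n$. Then $W$ counts overlapping success runs of length $k$.

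(a) *A bound for all parameter values.* Join $i$ and $j$ when $|i-j|<k$, and define $f$ by (16). If $X_i=1$ and $Z_{i-1}=Z_{i+k}=0$, then $Y_i=1$. Hence $\nu(1)\ge n(1-p)^2p^k$. Lemma 1 gives $S\le4/(e\nu(1))$, and $b\le14knp^{2k}$. By Theorem 8,
$$
d_{\rm TV}(\mathcal LW,f)\le\frac{C\,kp^k}{(1-p)^2}\qquad\text{for all }n,\ k\text{ and }p .
$$
For closely related approximating laws, the Stein–Chen bounds quoted in Section 5 of BV have the order $kp^k$ only for small $p$. Otherwise they contain a logarithm or an additional term. The bound of BV has this order under the condition $\lambda^2kp^k\to0$.

(b) *The exact asymptotic error.* BV approximate the sum $W^*$ of the truncated clump sizes
$$
X_i^*=(1-Z_{i-1})\sum_{r=0}^{k-1}Z_iZ_{i+1}\cdots Z_{i+k+r-1},\qquad1\le i\le n,
$$
which are $2k$-dependent. The law given by (4) is $f=CP(\lambda,F_k)$, where $\lambda=n(1-p)p^k$ and $F_k$ is the geometric law truncated at $k$. Fix $p$, and let $k\to\infty$ and $\lambda\to\infty$ at arbitrary relative rates. Implied constants below depend only on $p$.

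We have $EX_i^*=p^k(1-p^k)$, and $X_i^*X_j^*=0$ for $0<i-j\le k$. For $k<i-j<2k$,
$$
\operatorname{Cov}(X_i^*,X_j^*)=-p^{2k}(1-p^k)(p^{i-j-k}-p^k).
$$
Since $n/k\to\infty$, it follows that $v\sim-2nkp^{2k}$.

Clumps of sizes $y_1,\dots,y_r$ at $r$ distinct given positions require $\sum_j(k+y_j-1)$ distinct trials to be successes. A monomial of degree at most three in $r$ distinct variables $X_j^*$ therefore has mean $O(p^{rk})$. Thus $B$ and $\gamma$ are $O(nkp^{2k})$. Since $\nu(1)\ge(1-p)\lambda$, we also have $S=O(1/\lambda)$, and hence $\varepsilon+m=O(kp^k)$. The error in Corollary 10 is then
$$
O\big(kp^k(\lambda^{-1/2}+kp^k)\big)=o(kp^k).
$$

It remains to bound the main term from below. The variance $\sigma^2$ of $f$ is of order $\lambda$, and the characteristic function of $f$ has modulus at least $1/2$ at $1/\sigma$. Hence $\|\Delta^2f\|\ge2\sin^2(1/(2\sigma))$, and the main term is at least a constant times $kp^k$. We conclude that
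$$
d_{\rm TV}\big(\mathcal LW^*,CP(\lambda,F_k)\big)\sim\tfrac12\,nkp^{2k}\,\|\Delta^2f\| .
$$
The right side is asymptotic to the second term of the improved bound $UB'_{n,k}$ of BV. That term alone is therefore the true asymptotic error, however fast $\lambda$ grows.
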